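\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\ub}{\mathscr U}
\newcommand{\B}{\mathscr B}
\newcommand{\K}{\mathbf K}
\newcommand{\f}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\lle}{\preccurlyeq}

\begin{document}

\title{On the smallest bases in which $1$ has a prescribed number of expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Komornik--Loreti constant $q_{KL}\approx1.78723$ is the smallest base in which $1$ has a unique expansion with digits $0$ and $1$. Baker and Sidorov asked for the smallest base in which $1$ has exactly $k$ expansions. We answer this question for $k=2$: there is no smallest such base, and the infimum is again $q_{KL}$.

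For every $k\in\N\cup\{\aleph_0\}$ we show that the bases in which $1$ has exactly $k$ expansions form a set of positive Hausdorff dimension in each neighborhood of each univoque base. Hence, apart from a possible countable set of algebraic bases, $q_{KL}$ is the threshold for all $k$ at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $q\in(1,2)$. Following R\'enyi \cite{R}, we call a sequence $(d_i)\in\{0,1\}^\N$ a \emph{$q$-expansion} of $x$ if
\[
x=\sum_{i=1}^\f\frac{d_i}{q^i}.
\]
Such a sequence exists precisely when $0\le x\le 1/(q-1)$. The problem of counting expansions began with $x=1$. For $k\in\N\cup\{\aleph_0\}$ put
\[
\B_{1,k}:=\{q\in(1,2): 1\text{ has exactly $k$ different $q$-expansions}\}.
\]
Erd\H os, Horv\'ath and Jo\'o \cite{EHJ} discovered that the set $\ub:=\B_{1,1}$ of \emph{univoque bases} is uncountable. Erd\H os and Jo\'o \cite{EJ1,EJ2} then proved the same for every $\B_{1,k}$, using bases very close to $2$; see also \cite{EJK2}. Komornik and Loreti \cite{KL1} found the least element of $\ub$. It is the number $q_{KL}\approx1.78723$ in which $1$ is expanded by the Thue--Morse sequence. In \cite{KL2} they went on to construct families of bases in $\B_{1,2}$, all larger than $1.87$. We refer to \cite{K} for a survey.

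The theorem of Komornik and Loreti can be extended in two directions. One can keep $k=1$ and change $x$, as was done by Allaart and Kong \cite{AK1}. Or one can keep $x=1$ and change $k$. This second problem was posed by Baker and Sidorov \cite[Section 5]{BS}: what is the smallest base in which $1$ has exactly $k$ expansions? For $k=\aleph_0$ it is the golden ratio $q_G$ \cite{EHJ,EJK1}, and the next such base was found in \cite{ZWLB}. To our knowledge, no finite $k\ge2$ has been settled.

More is known about the larger set $\B_k$ of bases in which \emph{some} number has exactly $k$ expansions. Its minimum is $1.71064\ldots$ for $k=2$ \cite{S}, and $1.75487\ldots$ for finite $k\ge3$ \cite{BS}. Komornik and Kong \cite{KK} showed that $\B_2\cap(1,q_{KL})$ is a countable set with accumulation points of every finite order. There are thus many candidates for $\min\B_{1,2}$ below $q_{KL}$. Our first result says that none of them works, and that $q_{KL}$ is the exact threshold.

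\begin{theorem}\label{thm:two}
The number $1$ has at least three expansions in every base $q\in(1,q_{KL})$, and it has exactly two expansions in bases arbitrarily close to $q_{KL}$. Therefore
\[
\inf\B_{1,2}=q_{KL},
\]
and $\B_{1,2}$ has no smallest element.
\end{theorem}

The existence part holds for every $k$, and near every univoque base.

\begin{theorem}\label{thm:all}
Let $k\in\N\cup\{\aleph_0\}$. If an open interval $J$ meets $\ub$, then
$\dim_H(\B_{1,k}\cap J)>0$.
\end{theorem}

\begin{corollary}\label{cor:threshold}
Let $k\in\{2,3,\dots\}\cup\{\aleph_0\}$. For each of the sets $\B_{1,k}$ and $\B_k$, the constant $q_{KL}$ is the smallest condensation point, and also the infimum of the transcendental elements.
\end{corollary}

For finite $k\ge3$ this falls short of a complete answer to the question of Baker and Sidorov: we have not ruled out algebraic elements of $\B_{1,k}$ below $q_{KL}$.

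Let us explain where the difficulty lies. For $1$ to have exactly two expansions, two different remainders must have unique expansions. Near $q_{KL}$ the numbers with a unique expansion form a set of dimension close to zero, and only one parameter is available to meet both conditions. A dimension count therefore predicts no solutions. We get around this with an identity between formal power series, equation \eqref{eq:formal} below, which makes the second condition a consequence of the first. The identity survives block substitutions of Thue--Morse type, such as those used in \cite{AK2}, so one family of solutions can be transported close to any univoque base.

After the preliminaries in Section \ref{sec:prelim}, we solve the identity and prove Theorem \ref{thm:all} in Section \ref{sec:construction}. In Section \ref{sec:formal} we show that it has no solutions among the sequences available below $q_{KL}$. In Section \ref{sec:lower} we show that an element of $\B_{1,2}\cap(1,q_{KL})$ would produce such a solution. This last step includes a finite numerical check, which is recorded in three tables. Section \ref{sec:open} collects some questions.

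\section{Preliminaries}\label{sec:prelim}

All words and sequences have letters in $\{0,1\}$. We write $\prec$ for the lexicographic order and $\ov d$ for the \emph{reflection} of $d$, obtained by exchanging $0$ and $1$. By $\hat d$ we mean whichever of $d,\ov d$ begins with $0$. A \emph{tail} of $d$ is obtained by deleting finitely many initial letters, and it is \emph{proper} if at least one letter is deleted. For a word $w$, the words $w^+$ and $w^-$ arise by raising or lowering its last letter.

\subsection{Signed series and forced digits}
We use the variable $z=1/q$. For a word or sequence $d=d_1d_2\ldots$ set
\[
d(z):=\sum_{i\ge1}d_iz^i,\qquad S_z(d):=\sum_{i\ge1}(-1)^{d_i}z^{i-1},\qquad \gamma=\gamma(z):=\frac{2z-1}{1-z}.
\]
For every sequence $d$ we have $d(z)+\ov d(z)=1+\gamma=1/(q-1)$, and
\begin{equation}\label{eq:S}
S_z(0d)=\gamma+2-2d(z),\qquad 2d(z)=\gamma+S_z(0\ov d).
\end{equation}
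In particular, $d$ is a $q$-expansion of $1$ if and only if $S_z(0d)=\gamma$. Note also that for $0<y<1/2$, the relation $d\prec e$ is equivalent to $S_y(d)>S_y(e)$.

As in \cite{S}, the digit $d_i$ is called \emph{forced} if no $q$-expansion of $d(z)$ begins with $d_1\ldots d_{i-1}\ov{d_i}$. A digit $0$ followed by the tail $v$ is forced if and only if $v(z)<1$. The criterion for a digit $1$ follows by reflection. An expansion is unique exactly when all its digits are forced.

\subsection{Unique expansions below the Komornik--Loreti constant}
Let $\mu$ be the substitution $0\mapsto01$, $1\mapsto10$, and let $\tau_0\tau_1\tau_2\ldots=01101001\ldots$ be its fixed point, the Thue--Morse sequence. The map $\mu$ preserves the order, and
\begin{equation}\label{eq:mu}
S_z(\mu^n(d))=F_n(z)\,S_{z^{2^n}}(d),\qquad F_n(z):=\prod_{i=0}^{n-1}\big(1-z^{2^i}\big).
\end{equation}
Let $\hat q_n$ be the base in which $\tau_1\ldots\tau_{2^n}0^\f$ is an expansion of $1$. Then $\hat q_1=q_G$, and
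\[
\hat q_2\approx1.754878,\qquad \hat q_3\approx1.784599,\qquad \hat q_4\approx1.787207,\qquad \hat q_n\nearrow q_{KL}\approx1.78723165.
\]
For $n\ge0$ let $\K_n$ be the set of sequences all of whose tails $e$ satisfy $\hat e\prec\mu^{n+1}(0^\f)$. By the lexicographic criterion for uniqueness \cite{EJK1} (see also \cite[Section 2]{AK1}), $\K_n$ is the set of unique expansions in base $\hat q_{n+1}$, and it contains the unique expansions in every smaller base. In particular $\K_0=\{0^\f,1^\f\}$.

The next lemma is a form of the description found by Glendinning and Sidorov \cite{GS}. A \emph{double} is a pair of equal consecutive letters.

\begin{lemma}\label{lem:structure}
Let $n\ge1$ and $d\in\K_n$.
\begin{enumerate}[{\rm(i)}]
\item Outside the initial run of $d$, no letter occurs three times in a row, and each double is followed by another double two or four places later.
\item If $d$ begins with $0^h1$, where $h\ge1$, then $d=0^{h-1}\mu(t)$ or $d=0^h\mu(t)$ with $t\in\K_{n-1}$.
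\item The sequence $d$ is eventually periodic, with period dividing $2^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tail beginning with $0$ is smaller than $01101001^\f$. So $011$ is always followed by $00$ or $0100$, and likewise $100$ is followed by $11$ or $1011$. This gives (i). Consequently all doubles outside the initial run begin at positions of one parity. We can therefore cut $d$ into words $01$ and $10$, starting at position $h$ or $h+1$. The resulting sequence $t$ is in $\K_{n-1}$ because $\mu$ preserves the order. This is (ii), and (iii) follows by induction.
\end{proof}

\section{Bases with a prescribed number of expansions}\label{sec:construction}

The central object of this paper is the equation
\begin{equation}\label{eq:formal}
S_y(s)-S_y(\xi)=y^l\big(S_y(s)+S_y(\rho)\big).
\end{equation}
Here $l\ge1$, the sequences $s,\xi,\rho$ begin with $0$, and equality is meant between formal power series in $y$. The sequence $s$ will encode an expansion of $1$, its tail $\xi$ will mark a digit that is not forced, and $\rho$ will encode the expansion which branches off at that digit.

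\subsection{A family of formal solutions}
Fix two sequences $(t_i)_{i\ge0}$ and $(x_i)_{i\ge0}$ of zeros and ones. For $i\ge0$ let $Q_{7i},\dots,Q_{7i+6}$ be the words
\[
1110,\quad 1t_i11,\quad 1011,\quad 1000,\quad 1000,\quad 1x_i00,\quad 1100.
\]
Put $R_0:=1^70$ and $R_j:=Q_jQ_j$ for $j\ge1$, and let
\[
s:=0R_0R_1R_2\ldots.
\]
We call $0R_NR_{N+1}\ldots$ a \emph{marked tail} if $N=7i+1$ and $t_i=1$. It is a tail of $s$, since $R_{N-1}$ ends in $0$.

\begin{lemma}\label{lem:model}\mbox{}
\begin{enumerate}[{\rm(i)}]
\item Marked tails are larger than $s$. Every other proper tail $e$ of $s$ satisfies $\hat e\prec s$.
\item For each marked tail $\xi$, equation \eqref{eq:formal} holds with $l=8$ and a sequence $\rho$ whose proper tails $e$ all satisfy $\hat e\prec s$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $s$ begins with $01^70$, and a marked tail begins with $01^8$. In a concatenation of words of length four, each containing both letters, all runs have length at most six. This proves (i).

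Let $\xi=0R_NR_{N+1}\ldots$ be marked, and define
\[
W_j:=R_j-R_{j+1}+R_{N+j+1},\qquad j\ge0,
\]
the operations being performed letter by letter. Write $*$ for an unspecified element of $\{0,1\}$. Then $W_0=1{*}11\,1{*}10$. For $j\ge1$, the word $W_j$ consists of two copies of
\[
1{*}10,\quad 1{*}00,\quad 1011,\quad 1{*}00,\quad 1{*}00,\quad 1{*}10\quad\text{or}\quad 1{*}01,
\]
according as $j\equiv0,1,\dots,6\pmod 7$. So $w:=W_0W_1\ldots$ is a sequence of zeros and ones in which only the initial run can be longer than six. Hence the proper tails of $\rho:=0\ov w$ have the required property.

Put $r:=R_0R_1\ldots$. Since $R_N=R_0^+$, it follows from \eqref{eq:S} that both sides of \eqref{eq:formal} equal $2y^8\big(1+w(y)-r(y)\big)$.
\end{proof}

\subsection{Transport to an admissible word}
A word $a=a_1\ldots a_m$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\ov{a_1\ldots a_{m-i}}\lle a_{i+1}\ldots a_m\prec a_1\ldots a_{m-i}\qquad\text{for }1\le i<m.
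\end{equation}
Fix such a word beginning with $11$. Then $a_m=0$ and $m\ge3$. Define a substitution $\psi$ by
\[
\psi(0):=0a_1\ldots a_{m-1},\qquad\psi(1):=\ov{\psi(0)}.
\]
Write $\psi(s)=0\beta$, and let $q=1/z$ be the base with $\beta(z)=1$. Since $\beta$ begins with $11$ and has infinitely many zeros and ones, $q_G<q<2$. With $y:=z^m<0.24$ and $\kappa:=S_z(\psi(0))$ we have
\begin{equation}\label{eq:psi}
S_z(\psi(e))=\kappa S_y(e)\quad\text{for all }e,\qquad\text{and}\qquad\gamma=\kappa S_y(s).
\end{equation}
As $0<\gamma<0.62$ and $S_y(s)>0.68$, this gives $0<\kappa<1$.

\begin{lemma}\label{lem:forced}
Let $e$ be any sequence, and view $\psi(e)=\psi(e_1)\psi(e_2)\ldots$ as a $q$-expansion. The first digit of the block $\psi(e_i)$ is forced if and only if $e'=e_ie_{i+1}\ldots$ satisfies $\hat{e'}\prec s$. All other digits are forced.
\end{lemma}

\begin{proof}
By symmetry we need only consider a digit $0$. Let $v$ be the tail which follows it. If the digit is the first of its block, then \eqref{eq:S} and \eqref{eq:psi} give
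\begin{equation}\label{eq:boundary}
v(z)-1=\frac\kappa2\big(S_y(s)-S_y(e')\big).
\end{equation}
This proves the first assertion. Since $s$ begins with $01^7$, it also shows that $v(z)\le1+y^8/(1-y)<1+y$ in this case.

Now suppose the digit is in position $i+1$ of its block, where $1\le i<m$. Then $v_1\ldots v_m$ is one of the words
\[
a_{i+1}\ldots a_m\,a_1\ldots a_i,\qquad a_{i+1}\ldots a_m^+\,\ov{a_1\ldots a_i},
\]
or the reflection of one of them. By \eqref{eq:adm}, all four words are at most $a$, whereas $\beta$ begins with $a^+$. So $v$ and $\beta$ first differ at some position $p\le m$, where $v_p=0$ and $\beta_p=1$. Since $\beta_m=\beta_{2m}=\beta_{3m}=1$, we have $\sum_{j\le p}\beta_jz^j<1-z^py$. Let $M$ be the supremum of the values of all tails that follow a zero in $\psi(e)$. Then
\[
v(z)\le\sum_{j\le p}\beta_jz^j+z^p(M-1)<1+z^p(M-1-y).
\]
If $M>1+y$, the two estimates give $M\le\max\{1+y,\,1+z(M-1-y)\}<M$, which is absurd. Hence $M\le1+y$, and so $v(z)<1$.
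\end{proof}

\begin{proposition}\label{prop:count}
The number of $q$-expansions of $1$ is exactly $1+\#\{i:t_i=1\}$.
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:model}(i) and \ref{lem:forced}, the digits of $\beta$ that are not forced are the initial zeros of the sequences $\psi(\xi)$, where $\xi$ is a marked tail. Any other expansion of $1$ first differs from $\beta$ at one of these digits. So it suffices to show that the remainder left by changing such a digit to $1$ has a unique expansion.

Take $\rho$ from Lemma \ref{lem:model}(ii), and write $\psi(\rho)=0b$. By \eqref{eq:boundary}, \eqref{eq:formal} and \eqref{eq:S}, the remainder is
\[
\frac\kappa2\big(S_y(s)-S_y(\xi)\big)=\frac{y^8}2\big(\gamma+S_z(0b)\big)=y^8\,\ov b(z).
\]
It therefore has the expansion $0^{8m}\ov b$. All digits of $\ov b$ are forced, by Lemmas \ref{lem:model}(ii) and \ref{lem:forced}. The zeros in front are forced as well, because $\ov b$ begins with $00$ and so $\ov b(z)\le z^3/(1-z)<1$.
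\end{proof}

\begin{example}
Take $a=1100$, so that $\psi=\mu^2$. Let all $x_i$ be zero, and let $t_0=1$ be the only nonzero $t_i$. We obtain an algebraic base $q\approx1.7875$ in which $1$ has exactly two expansions.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $q_0\in\ub\cap J$, and let $(\alpha_i)$ be the $q_0$-expansion of $1$. It begins with $11$. There are arbitrarily large $m$ such that $\alpha_m=1$ and $a=\alpha_1\ldots\alpha_m^-$ is admissible; see \cite[Lemma 4.1]{KL3} and \cite[Section 3]{AK1}. For such a word, $\beta$ agrees with $(\alpha_i)$ in its first $m$ digits. So if $m$ is large, then $q\in J$ for every choice of $(t_i)$ and $(x_i)$.

Fix this $m$, and choose $(t_i)$ with $1+\#\{i:t_i=1\}=k$. By Proposition \ref{prop:count}, each sequence $(x_i)$ gives a base in $\B_{1,k}\cap J$. These bases stay away from $2$, so $\kappa$ is bounded below by a positive constant.

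Suppose $(x_i)$ and $(x_i')$ first differ at the index $n$. The associated sequences satisfy
\[
|\beta(z)-\beta'(z)|=\frac\kappa2\,|S_y(s)-S_y(s')|\ge\frac\kappa2\,y^{56(n+1)}.
\]
Power series with coefficients $0$ and $1$ are uniformly Lipschitz on $[1/2,1/q_G]$. Hence $|q-q'|\ge c\,2^{-56mn}$, with $c>0$ independent of the two sequences. Thus the map $q\mapsto\sum_i x_i2^{-i-1}$ is well defined on our set of bases, and is H\"older continuous with exponent $1/(56m)$. Its image is $[0,1]$, so $\dim_H(\B_{1,k}\cap J)\ge1/(56m)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:threshold}]
In a transcendental base $q<q_{KL}$, every $x\in[0,1/(q-1)]$ has either one expansion or a continuum of them. This is \cite[Theorem 2.1]{S} for $q>q_G$, and follows from \cite{EJK1} for $q<q_G$. So the elements of $\B_k\supseteq\B_{1,k}$ below $q_{KL}$ are algebraic. On the other hand, Theorem \ref{thm:all} shows that each neighborhood of $q_{KL}$ contains uncountably many points of $\B_{1,k}$.
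\end{proof}

\section{The formal equation below the Komornik--Loreti constant}\label{sec:formal}

The solutions above contain long runs and many different words. We now show that \eqref{eq:formal} cannot be solved within the much poorer sets $\K_N$.

\begin{proposition}\label{prop:formal}
Let $N,l\ge1$ and $a,b\in\K_N$. Put $\xi=0a$ and $\rho=0b$, and let $s$ be either $\mu^N(0)\,\xi$ or $\mu^N(0)\,\ov\xi$. Then \eqref{eq:formal} does not hold.
\end{proposition}

\begin{proof}
Take a counterexample with $N$ minimal, and put $L:=2^N$. In this proof the letters of $s,\xi,\rho$ are numbered from $0$. Comparing coefficients in \eqref{eq:formal}, we find that $s_i=\xi_i$ for $i<l$, and that for each $i\ge0$,
\begin{equation}\label{eq:rule}
\text{either}\quad \xi_{l+i}=s_{l+i}\ \text{ and }\ \rho_i\ne s_i,\qquad\text{or}\quad \xi_{l+i}\ne s_{l+i}=s_i=\rho_i.
\end{equation}
Taking $i=0$ shows that $l$ is the first position where $s$ and $\xi$ differ, and that $\xi\succ s$. We also note that
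\begin{equation}\label{eq:odd}
\text{if $l$ is odd and $s=\mu^N(0)\,\ov\xi$, then }a=1^\f.
\end{equation}
Indeed, $\xi$ eventually has period $L$, so in this situation $s_i\ne\xi_i$ for all large $i$. By \eqref{eq:rule}, $s$ eventually has period $l$ too. Hence $a$ is eventually constant, and by Lemma \ref{lem:structure}(i) it is constant. As $\xi\succ s$, we get $a=1^\f$.

\medskip
\emph{Case 1: $N=1$.} Sequences in $\K_1$ have no doubles outside the initial run. Since $\xi\succ s$, we must have $a=1^p(01)^\f$ with $2\le p\le\f$.

Suppose $s=01\ov\xi$. If $p=2$, then $l=4$ and $\xi_6\ne s_6\ne s_2$. If $p\ge3$, then $l=3$, so $p=\f$ by \eqref{eq:odd}, and $\xi_4\ne s_4\ne s_1$. Both alternatives violate \eqref{eq:rule}.

Suppose $s=01\xi$. Then $l=2$, and $s,\xi$ differ only at the positions $2$ and $p+1$. By \eqref{eq:rule} we have $p\ne3$, and $\rho_i\ne s_i$ for all $i\notin\{0,p-1\}$. So $\rho_2=1$, while $\rho_{p+1}=\rho_{p+2}=0$ (or $\rho_3=\rho_4=0$ if $p=\f$). This contradicts $b\in\K_1$.

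\medskip
From now on $N\ge2$. Then $\xi$ begins with $011$, and $s$ begins with $0110011$ or $0110100$.

\medskip
\emph{Case 2: $\xi$ is in the image of $\mu$.} Then so is $s$, and $l$ is even. By \eqref{eq:formal} and \eqref{eq:mu}, $S_y(\rho)$ is $1-y$ times a series in $y^2$. So $\rho$ is in the image of $\mu$ as well. The three preimages form a counterexample with $N-1$ and $l/2$ in place of $N$ and $l$. This contradicts minimality.

\medskip
\emph{Case 3: $\xi$ begins with $0111$.} Here $l=3$. For one index $i\in\{1,2\}$ we have $s_{3+i}=0$ and $s_i=1$, so that
\begin{equation}\label{eq:zeros}
\xi_{3+i}=\rho_i=0.
\end{equation}
Thus $a\ne1^\f$, and \eqref{eq:odd} gives $s_L\ldots s_{L+3}=0111$. Exactly two of the letters $s_{L-2},s_{L-1},s_L$ are zero. For these two indices $j$, \eqref{eq:rule} gives $\xi_{j+3}=\rho_j=1$. For the third index, one of $\xi_{j+3},\rho_j$ is $1$. Hence
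\[
\xi_{L+1}\xi_{L+2}\xi_{L+3}=111\qquad\text{or}\qquad\rho_{L-2}\rho_{L-1}\rho_L=111.
\]
By Lemma \ref{lem:structure}(i), this word lies in the initial run of $a$ or $b$, respectively. Since $L\ge4$, that contradicts \eqref{eq:zeros}.

\medskip
\emph{Case 4: $\xi$ begins with $0110$ and is not in the image of $\mu$.} By Lemma \ref{lem:structure}(ii), applied to $\ov a$, we have $\xi=011\mu(t)$ for some $t$. So $\xi_4=1$ and $\xi_5\ne\xi_6$, which gives $l\in\{4,5,6\}$. Set
\[
\delta_i(e):=\tfrac12\big((-1)^{e_{i-1}}+(-1)^{e_i}\big).
\]
This number is nonzero exactly when a double of $e$ ends at position $i$. From \eqref{eq:formal} we get
\[
\delta_i(\rho)=\delta_{i+l}(s)-\delta_{i+l}(\xi)-\delta_i(s),\qquad i\ge1.
\]
We have $\delta_i(\xi)=0$ for even $i\ge4$. Also $\delta_i(s)=0$ for even $i\ge L+4$ and for odd $i\le L+1$.

If $l$ is even, put $j:=L$. If $l=5$, then $s$ begins with $0110100$, so \eqref{eq:odd} forces $N\ge3$, and we put $j:=L-5$. In both cases $j\ge3$ and
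\[
\big(\delta_j(\rho),\delta_{j+2}(\rho),\delta_{j+4}(\rho),\delta_{j+6}(\rho)\big)=\pm\big(\delta_L(s),\delta_{L+2}(s),0,0\big).
\]
Because $s_L\ne s_{L+1}=s_{L+2}$, the second entry is nonzero and differs from the first. So $b$ has a double outside its initial run which is not followed by a double two or four places later. This contradicts Lemma \ref{lem:structure}(i).
\end{proof}

\section{The lower bound for two expansions}\label{sec:lower}

Fix $n\ge2$ and $\hat q_n<q<\hat q_{n+1}$, and put $z=1/q$ and $Z:=z^{2^n}$. Thus $0.5595<z<0.57$. Moreover $z<0.56036$ if $n\ge3$, and $z-1/q_{KL}<8\cdot10^{-6}$ if $n\ge4$. Define
\[
u=u_n:=\frac1Z\Big(1-\sum_{i=1}^{2^n}\tau_iz^i\Big)>0,\qquad u':=\gamma-u.
\]
Since $F_n=\sum_{i<2^n}(-1)^{\tau_i}z^i$ and $\tau_{2^n}=1$, we have $F_n=(1-Z)\gamma+2Zu$. Equivalently,
\begin{equation}\label{eq:two}
u+u'=\gamma=F_n+Z(u'-u).
\end{equation}
Comparison with the same identity for $n+1$ gives $(1-Z)u'=-Zu_{n+1}>0$. So both $u$ and $1+u$ lie in $(0,1/(q-1))$. These are the remainders of $1$ after the words $\tau_1\ldots\tau_{2^n}$ and $\tau_1\ldots\tau_{2^n}^-$. The expansions of $u'$ are the reflections of those of $1+u$. Hence if $q\in\B_{1,2}$, then $u$ and $u'$ both have unique expansions.

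\begin{proposition}\label{prop:even}
Suppose $u$ and $u'$ have unique $q$-expansions. Then these are, in some order, $0\mu(t)$ and $0^{2l+1}\mu(t')$, with $l\ge1$ and $t,t'\in\K_{n-1}$.
\end{proposition}

We first deduce the main theorem, and then prove the proposition.

\begin{proof}[Proof of Theorem \ref{thm:two}]
In view of Theorem \ref{thm:all} and the equality $q_{KL}=\min\ub$, we must show that no $q<q_{KL}$ belongs to $\B_{1,2}$.

By \cite[Section 2]{S}, the only element of $\B_2$ below $\hat q_2$ is the root $q\approx1.71064$ of $q^4=2q^2+q+1$. In this base, each of the words $10$, $11000$ and $11001$ begins an expansion of $1$. In base $\hat q_n$ the number $1$ has a finite expansion $w0^\f$, and hence infinitely many expansions $(w^-)^iw0^\f$.

So suppose $q\in\B_{1,2}\cap(\hat q_n,\hat q_{n+1})$ with $n\ge2$. Let $X$ and $Y$ be the values of the two sequences in Proposition \ref{prop:even}. Put $y:=z^2$, $\xi:=0\ov t$ and $\rho:=0\ov{t'}$. By \eqref{eq:S} and \eqref{eq:mu},
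\[
2X=\gamma+(1-z)S_y(\xi),\qquad 2Y=y^l\big(\gamma+(1-z)S_y(\rho)\big).
\]
Since $X+Y=\gamma$, we have $X-Y=(1-z)S_y(\xi)$. So \eqref{eq:two} gives $\gamma=(1-z)S_y(s)$, where $s$ is $\mu^{n-1}(0)\,\xi$ or $\mu^{n-1}(0)\,\ov\xi$. The relation $X+Y=\gamma$ now reads
\[
\tfrac12\big(S_y(s)-S_y(\xi)\big)-\tfrac12y^l\big(S_y(s)+S_y(\rho)\big)=0.
\]
The left side is a power series with coefficients in $\{0,\pm1,\pm2\}$, evaluated at $y<1/3$. A first nonzero term would exceed the sum of all later ones in modulus. Hence every coefficient vanishes, and \eqref{eq:formal} holds. This contradicts Proposition \ref{prop:formal} with $N=n-1$.
\end{proof}

\subsection{Types}
Set
\[
P=P(z):=\frac z{1-z^2},\qquad \lambda=\lambda(z):=\frac{z(1-z)}{1+z^2}.
\]
Let $d\in\K_n$ begin with $0^h1$, where $h\ge1$. If $d=0^h(10)^\f$, put $j_1:=\f$. Otherwise, by Lemma \ref{lem:structure}(ii), there is a sequence $t\in\K_{n-1}$ beginning with $0^p1$, $p\ge1$, such that
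\[
d=0^{h-1}\mu(t)\qquad\text{or}\qquad d=0^h\mu(\ov t).
\]
Put $j_1:=2p-2$ in the first case and $j_1:=2p-1$ in the second. The same procedure applied to $t$ defines $j_2$, and so on. We call $h\,|\,j_1,j_2,\ldots$ the \emph{type} of $d$. We regard $\f$ as even, and a term with exponent $\f$ as zero.

Since $\mu(t)$ has the value $zP+(z^{-1}-1)\,t(z^2)$, we obtain
\begin{equation}\label{eq:value}
d(z)=z^hP\,\big(1+(-z)^{j_1}\lambda\, r_1\big),\qquad r_i=1+\big(-z^{2^i}\big)^{j_{i+1}}\lambda\big(z^{2^i}\big)\,r_{i+1},
\end{equation}
where $r_{n-1}=1$. In particular $r_1=1$ if $n=2$. For $n\ge4$ we have $0.9999<r_3<1.0096$. The recursion then gives, for all $n\ge3$,
\begin{equation}\label{eq:R}
\begin{split}
r_1\in{}&[.9332,.9393]\cup[.9934,.9941]\cup[.9993,1.0003]\\
&\cup[1.0018,1.0021]\cup[1.0190,1.0209]\cup[1.1941,1.2132].
\end{split}
\end{equation}
The six intervals correspond to $j_2=1$, $3$, ${\ge}5$, $4$, $2$, $0$. If $n=3$, the last one can be replaced by $[1.1958,1.1961]$. In all cases
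\begin{equation}\label{eq:size}
0.87<\frac{d(z)}{z^hP}<1.23.
\end{equation}

\begin{lemma}\label{lem:test}
Let $Y=d(z)$, with $d$ as above.
\begin{enumerate}[{\rm(i)}]
\item If $Y=z^{h'}P\,(1+(-z)^{j'}\lambda\varrho)$ with $0.4\le\varrho\le2.9$, then $h=h'$, $j_1=j'$ and $r_1=\varrho$.
\item If $Y=z^{h'}P\,\theta$ with $h'$ odd and $z<\theta<1$, then $d=0^{h'}\mu(t')$ for some $t'\in\K_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every possible $r_1$ satisfies
\[
z^2r_1<0.4,\qquad z^{-2}r_1>2.9,\qquad 1+z^{-2}-r_1>2.9.
\]
The third inequality excludes $h\ne h'$ in (i), because
\[
z^{-1}(1-z\lambda r_1)=1+\lambda(1+z^{-2}-r_1),\qquad z(1+\lambda r_1)=1-z\lambda(1+z^{-2}-r_1).
\]
The first two then exclude $j_1\ne j'$. In (ii), \eqref{eq:size} shows that either $h=h'$ and $j_1$ is odd, or $h=h'+1$ and $j_1$ is even. Both give the stated form.
\end{proof}

\subsection{The numerical check}
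Assume that $u$ and $u'$ have unique expansions. These lie in $\K_n$ and begin with $00$, since $\gamma<0.33$. We will select one of $u,u'$ and call it $X$. The other one is $Y=\gamma-X$.

If one of the two has $h=2$, we let it be $X$. Its type does not begin with $2\,|\,0$. Indeed, for $n\ge3$ this would give $X>0.29>\gamma$. For $n=2$, the value of $(0011)^\f$ exceeds $0.3>u$, and it equals $u'$ only at $q=\hat q_2$.

Suppose neither has $h=2$. We have $\gamma/(z^3P)>1.89$, and $\gamma/(z^3P)<1.915$ if $n\ge3$. By \eqref{eq:size}, the two values of $h$ are $3,3$ or $3,4$.
\begin{itemize}
\item If $n=2$, the second case is impossible since $(1+z)(1+\lambda)<1.87$. We take $X=u$.
\item If $n\ge3$ and the values are $3,4$, then one type begins with $3\,|\,0$, since otherwise $(u+u')/(z^3P)<1.77$. We let the corresponding number be $X$.
\item If $n\ge3$ and the values are $3,3$, then one type begins with $3\,|\,1$, since otherwise $(u+u')/(z^3P)>1.919$. We let the corresponding number be $X$.
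\end{itemize}

Tables \ref{tab:2}--\ref{tab:4} list the possible beginnings of the type of $X$, with one exception treated in the next subsection. For each of them the equation $X=u$ or $X=u'$ locates $z$, and hence $Y$. The entries have the following meaning:
\begin{align*}
(h',j';\varrho)\quad&\text{means}\quad Y=z^{h'}P\,\big(1+(-z)^{j'}\lambda\varrho\big),\\
\langle h';\theta\rangle\quad&\text{means}\quad Y=z^{h'}P\,\theta.
\end{align*}
Intervals are enclosures, and a single number is correct to within one unit of its last digit. A condition such as ${\ge}4$ includes $\f$.

Each entry can be checked by finitely many evaluations. The derivatives of $u$ and $u'$ with respect to $z$ exceed $20$ in modulus. The derivatives of $d(z)$, for a fixed $d$ beginning with $00$, and of the two expressions above, for fixed $\varrho$ and $\theta$, are less than $4$ in modulus. So $z$, and with it $\varrho$ or $\theta$, depends monotonically on the expansion of $X$. It is therefore enough to solve for $z$ at the two extreme values which \eqref{eq:value} allows in a given row. Table \ref{tab:4} combines three such computations: $n=4$ with $X=u$, then $n=4$ with $X=u'$, and finally all $n\ge5$, where $|z-0.559524559|<10^{-9}$.

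\begin{table}[ht]
\small
\[
\begin{array}{l|l||l|l}
\text{type of }X=u&Y&\text{type of }X=u&Y\\\hline
3\,|\,0&(3,1;2.04)&2\,|\,1&(5,0;.48)\\
3\,|\,1&(3,0;.55)&2\,|\,2&\langle9;.73\rangle\\
3\,|\,2&(3,1;.72)&2\,|\,3&(6,0;.79)\\
3\,|\,3&(3,4;1.32)&2\,|\,4&(7,4;1.60)\\
3\,|\,4&(3,3;.96)&2\,|\,5&(6,1;.97)\\
3\,|\,5&(3,14;1.46)&2\,|\,{\ge}6&(7,0;[1.4,2.5])\\
3\,|\,\{7,9\}&(3,5;[.73,.98])&&\\
3\,|\,\{6,8,{\ge}10\}&(3,5;[1.04,1.70])&&\\\hline\hline
\text{type of }X=u'&Y&\text{type of }X=u'&Y\\\hline
2\,|\,1&(5,0;2.31)&2\,|\,\text{odd}\ge5&(5,3;[1.17,2.78])\\
2\,|\,3&(5,2;1.23)&2\,|\,\text{even}\ge2&\langle5;[.60,.91]\rangle
\end{array}
\]
\caption{The case $n=2$.}\label{tab:2}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{l|l|l}
\text{type of }X&Y\text{ when }X=u&Y\text{ when }X=u'\\\hline
3\,|\,0,0&(4,0;1.10)&(4,0;1.14)\\
3\,|\,0,{\ge}1&(4,0;[1.4,1.6])&(4,0;[1.4,1.7])\\
3\,|\,1,0&(3,4;1.55)&(3,4;1.48)\\
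3\,|\,1,1&(3,8;.70)&(3,10;.77)\\
3\,|\,1,\{2,4\}&(3,6;[1.37,1.71])&(3,6;[1.21,1.54])\\
3\,|\,1,\{3,{\ge}5\}&(3,6;[1.23,1.36])&(3,6;[1.07,1.19])\\\hline
2\,|\,1,0&(5,2;1.17)&(5,0;.56)\\
2\,|\,1,1&(5,3;2.63)&(5,3;1.46)\\
2\,|\,1,2&(5,3;1.15)&(5,11;1.209)\\
2\,|\,1,3&(5,3;1.61)&(5,5;1.49)\\
2\,|\,1,{\ge}4&(5,3;[1.46,1.52])&(5,5;[1.03,1.18])\\
2\,|\,2,1&\langle11;.91\rangle&\langle9;.87\rangle\\
2\,|\,2,\text{odd}\ge3&\langle13;[.73,.96]\rangle&\langle9;[.65,.69]\rangle\\
2\,|\,3,0&(6,4;1.23)&(6,0;.55)\\
2\,|\,3,1&(6,3;1.96)&(6,4;1.0035)\\
2\,|\,3,2&(6,3;1.13)&(6,2;.77)\\
2\,|\,3,{\ge}3&(6,3;[1.30,1.40])&(6,2;[.62,.68])\\
2\,|\,4&\langle7;[.69,.80]\rangle&\langle7;[.86,.96]\rangle\\
2\,|\,5&(7,0;[1.49,1.77])&(7,0;[2.3,2.6])\\
2\,|\,6,1&(7,6;.78)&(7,0;.88)\\
2\,|\,6,{\ne}1&\langle7;[.97,.999]\rangle&(7,0;[.73,.86])\\
2\,|\,8,0&(7,2;1.09)&(7,0;1.192)\\
2\,|\,8,2&(7,2;1.194)&(7,0;1.22)\\
2\,|\,8,\{1,{\ge}3\}&(7,2;[1.20,1.25])&(7,0;[1.22,1.24])\\
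2\,|\,\{7,{\ge}9\}&(7,0;[.48,.933])&(7,0;[1.3,1.8])
\end{array}
\]
\caption{The case $n=3$.}\label{tab:3}
\end{table}

\begin{table}[ht]
\small
\[
\begin{array}{l|l||l|l}
\text{type of }X&Y&\text{type of }X&Y\\\hline
3\,|\,0,0,0&(4,0;[1.0192,1.021])^\star&2\,|\,1,0,0&(5,2;[1.17,1.19])\\
3\,|\,0,0,{\ge}1&(4,0;[1.04,1.06])&2\,|\,1,0,1&(5,2;[.984,.993])\\
3\,|\,0,{\ge}1&(4,0;[1.36,1.53])&2\,|\,1,0,2&(5,2;[1.003,1.011])\\
3\,|\,1,0&(3,4;[1.06,1.19])&2\,|\,1,0,{\ge}3&(5,2;[1.0015,1.00175]\cup[1.003,1.01])\\
3\,|\,1,1&(3,5;[.68,.76])&2\,|\,1,1,0&(5,1;[.933,.93865])^\star\\
3\,|\,1,2&(3,8;[.71,.87])&2\,|\,1,1,{\ge}1&(5,1;[.89,.91])\\
3\,|\,1,3&(3,9;[1.24,1.39])&2\,|\,1,{\ge}2&(5,3;[1.38,1.91])\\
3\,|\,1,{\ge}4&(3,9;[.41,.78])&2\,|\,3,0,0&(6,4;[.976,.982]\cup[1.023,1.026])\\
2\,|\,2,1&\langle11;[.87,.97]\rangle&2\,|\,3,0,{\ge}1&(6,4;[.63,.72])\\
2\,|\,2,\text{odd}\ge3&\langle13;[.66,.97]\rangle&2\,|\,3,{\ge}1&(6,3;[1.38,2.31])\\
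2\,|\,\{4,6\}&\langle7;[.68,.997]\rangle&2\,|\,8,0&(7,2;[.88,.93])\\
2\,|\,5&(7,0;[1.42,1.72])&2\,|\,8,1&(7,2;[1.04,1.08])\\
2\,|\,\{7,{\ge}9\}&(7,0;[.42,.89])&2\,|\,8,2&(7,2;[.996,.999]\cup[1.023,1.026])\\
&&2\,|\,8,{\ge}3&(7,2;[1.006,1.014]\cup[1.034,1.04])
\end{array}
\]
\caption{The case $n\ge4$, for both $X=u$ and $X=u'$.}\label{tab:4}
\end{table}

\begin{example}
Here is the entry of Table \ref{tab:3} that needs the most precision. Let $n=3$, and let $X=u'$ have type $2\,|\,1,2$. The equation
\[
z^2P\,\Big(1-z\lambda\big(1+z^4\lambda(z^2)\big)\Big)=\frac{(1+z^8)\gamma-F_3}{2z^8}
\]
gives $z\approx0.56021258$. Then
\[
Y\approx0.04503215,\qquad z^5P\approx0.04504956,\qquad z^{16}P\lambda\approx1.4409\cdot10^{-5}.
\]
So $Y=z^5P(1-z^{11}\lambda\varrho)$ with $\varrho\approx1.209$. For $n=3$ this is not a possible value of $r_1$.
\end{example}

\subsection{Proof of Proposition \ref{prop:even}}
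Let $d$ and $d'$ be the expansions of $X$ and $Y$. In every unstarred entry $(h',j';\varrho)$, the number $\varrho$ lies in $[0.4,2.9]$ and is not a possible value of $r_1$ for the given $n$. These cases are impossible by Lemma \ref{lem:test}(i). In every entry $\langle h';\theta\rangle$, the type of $X$ has $h=2$ and even $j_1$, so $d=0\mu(t)$. Lemma \ref{lem:test}(ii) then gives the required form of $d'$.

Two situations remain. Neither can be settled by a computation of fixed precision, so we treat them for all $n$ at once.

\medskip
\emph{The omitted types.} The tables leave out the types $2\,|\,2,j_2,\ldots$ with $n\ge3$ and $j_2$ even. Here $d=0\mu(t)$, and $0\ov d$ is in the image of $\mu^2$. Put $\sigma:=S_z(0\ov d)$. By \eqref{eq:S} we have $\sigma=X-Y$, so \eqref{eq:two} gives
\[
2Y=\gamma-\sigma=(F_n\pm Z\sigma)-\sigma.
\]
Both $F_n\pm Z\sigma$ and $\sigma$ are $F_2$ times a series in $z^4$ with coefficients $\pm1$ and constant term $1$. Since $Y>0$, it follows that
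\[
Y=F_2\,z^{4p}(1+\varepsilon)\qquad\text{with}\quad p\ge1,\quad|\varepsilon|\le\frac{z^4}{1-z^4}<0.11.
\]
As $0.658<F_2/(zP)<0.665$, we get $0.58<Y/(z^{4p+1}P)<0.74$. Again Lemma \ref{lem:test}(ii) applies.

\medskip
\emph{The starred entries.} We show that these cannot occur. For $n\ge4$ we have
\[
1+z^4\lambda(z^2)<1.0192,\qquad 1-z^2\lambda(z^2)>0.93867.
\]
So by Lemma \ref{lem:test}(i), \eqref{eq:value} and \eqref{eq:R}, the type of $Y$ begins with $4\,|\,0,2,j_3$ in the first starred entry, and with $5\,|\,1,1,j_3$ in the second, where $j_3$ is even. Unwinding the definition of the type gives
\begin{align*}
d&=00\,\mu^3(e),&d'&=0000110\,\mu^3(e')&&\text{in the first entry},\\
d&=0010\,\mu^3(e),&d'&=0000010\,\mu^3(e')&&\text{in the second},
\end{align*}
for some sequences $e,e'$ with $e_1=0$. Define $w$ and $v$ by $0w=\mu^3(e)$ and $0v=\mu^3(0\ov{e'})$. Put $(p,b):=(3,z^3)$ in the first case and $(p,b):=(5,z^3+z^5)$ in the second. Then
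\[
X=b+z^p\big(w(z)-1\big),\qquad 1+X=\ov{d'}(z)=b+v(z).
\]
Hence
\begin{equation}\label{eq:star}
v(z)-1=z^p\big(w(z)-1\big),\qquad X-Y=2b-S_z(0v).
\end{equation}
By \eqref{eq:two}, $\gamma=\big(F_n\mp ZS_z(0v)\big)\pm2Zb$. The expression in parentheses is $F_3$ times a series in $z^8$ with coefficients $\pm1$, and so are $S_z(0v)$ and $S_z(0w)$. Using \eqref{eq:S} we obtain
\[
v(z)-1=F_3A(z^8)\pm Zb,\qquad w(z)-1=F_3B(z^8)\pm Zb,
\]
with the same sign in both, where the power series $A$ and $B$ have coefficients in $\{0,\pm1\}$. Now \eqref{eq:star} becomes
\[
A(z^8)-z^pB(z^8)\pm\omega Z=0,\qquad\omega:=\frac{b(1-z^p)}{F_3}.
\]

Regard the left side as a series in $z^8<0.01$. Its coefficients have the form $c_1+c_2z^p+c_3\omega$ with $c_i\in\{0,\pm1\}$, and $c_3\ne0$ for one of them. The pair $(z^p,\omega)$ is within $0.001$ of $(0.175,0.529)$ or of $(0.055,0.797)$ in each coordinate. So a coefficient with $(c_1,c_2,c_3)\ne(0,0,0)$ has modulus between $0.05$ and $2$. The first such term exceeds the sum of all later ones in modulus, and the series cannot vanish. This contradiction completes the proof. \qed

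\section{Open Problems}\label{sec:open}

For finite $k\ge3$, the last branchings of the expansions of $1$ may occur arbitrarily late, so the check in Section \ref{sec:lower} does not extend directly.

\begin{question}
Does $1$ have infinitely many expansions in every base $q<q_{KL}$? By Theorem \ref{thm:all}, this is equivalent to $\inf\B_{1,k}=q_{KL}$ for every finite $k$.
\end{question}

All the bases constructed in Section \ref{sec:construction} come from the identity \eqref{eq:formal}.

\begin{question}
Does every element of $\B_{1,2}$ close enough to $q_{KL}$ arise from a formal identity? What is the Hausdorff dimension of $\B_{1,k}\cap(1,t)$ as a function of $t$?
\end{question}

Lastly, the two extensions of the theorem of Komornik and Loreti can be combined.

\begin{question}
For a given $x>0$, what is the infimum of the bases in which $x$ has exactly two expansions? For which $x$ does it coincide with the infimum of the univoque bases of $x$ determined in \cite{AK1}, as it does for $x=1$?
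\end{question}

\end{document}
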